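# A short proof that permutative categories form a closed symmetric monoidal 2-category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurski, Johnson and Osorno proved that the 2-category of permutative categories is closed symmetric monoidal as a bicategory, with six of its seven coherence modifications equal to identities. We give a short, self-contained proof of this theorem, including the strictness statements. The key fact is that a 2-cell out of an iterated tensor product is determined by its restriction along the universal multilinear map. Both sides of every coherence axiom restrict to an identity.

## Introduction

Let $\mathcal P$ be the 2-category of small permutative categories, strong symmetric monoidal functors and monoidal transformations. We call its 1-cells *maps*. A map $F$ is *strict* if its constraints $F_2\colon Fx+Fy\to F(x+y)$ and $F_0\colon 0\to F0$ are identities.

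A *closed symmetric monoidal 2-category* is a 2-category that is symmetric monoidal as a bicategory [JY, §12.1], together with a hom pseudofunctor and pseudonatural tensor–hom equivalences.

**Theorem** ([GJO]). *$\mathcal P$ is a closed symmetric monoidal 2-category. Its tensor product classifies bilinear maps, and its unit is the free permutative category on one object. Its internal hom $[B,C]$ is $\mathcal P(B,C)$ with the pointwise sum. Moreover:*

1. *$\otimes$ and $[-,-]$ are 2-functors. The equivalence $\mathcal P(A\otimes B,C)\to\mathcal P(A,[B,C])$ is 2-natural in all three variables and strictly preserves pointwise sums.*
2. *The associator, unitors and braiding have strict components. The associator and braiding are 2-natural.*
3. *The pentagonator, the middle and right 2-unitors, both hexagonators and the syllepsis are identities.*

### Previous work

Gurski, Johnson and Osorno [GJO, §§3–12] define the structure maps on generators and check that they preserve the relations. For the associator, naturality of the generators alone gives 25 cases. They check the pentagon on fifteen types of generator. They verify the bicategorical axioms using a separate coherence theorem for morphisms in iterated tensor products.

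The other established route goes through the pseudo-commutative 2-monads of Hyland and Power [HP]. Bourke [B, §6] constructs a skew monoidal structure on strict algebras and analyses it using a Quillen model structure. He obtains a monoidal bicategory by restricting to cofibrant objects and transporting the structure along a biequivalence. Bourke and Lack [BL] add braidings and symmetries to this approach. It applies to many other kinds of structured category.

Schmitt [Sc] constructed a tensor product by generators and relations for lax functors. Gepner, Groth and Nikolaus [GGN] prove an $\infty$-categorical counterpart of the theorem. Stenzel [St] identifies symmetric monoidal bicategories with $E_\infty$-monoids in bicategories.

### What is new

Our contribution is the proof. Its only external input is Mac Lane's coherence theorem, in this form: two formal composites of symmetries that induce the same permutation of summands agree in every permutative category [M, Ch. XI]. We use no 2-monads, skew structures, model categories or transport of structure. No structure map is checked against relations. Three arguments do the work.

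* One auxiliary category turns the strict universal property of the tensor product into a two-dimensional one for all maps (Lemma 3).
* The structure maps are chosen to commute *exactly* with the universal multilinear maps. One uniqueness statement then supplies pseudonaturality, the modifications and all ten axioms (§§3–4).
* The six identities in (3) follow from strictness and two short formulas (§5).

We do not reprove the further results of [GJO] on free permutative categories and direct sums.

Several ingredients are known. Multilinear maps appear in [HP, EM], strictness in one variable in [B], and the auxiliary category is an inserter in the sense of [BKP]. Deriving coherence from universal multilinear maps is the method of Hermida [H], and closedness supplies the parameters as in [W, §3]. Uniqueness of 2-cells is used to verify bicategorical axioms in [CKWW, Sh]. Saville [Sa] notes that Hermida's method should yield monoidal bicategories, and treats the cartesian case.

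## 1. Multilinear maps

We write $+$, $0$ and $\beta$ for the sum, unit and symmetry of every permutative category.

### The internal hom

The pointwise sum of maps $F,F'\colon B\to C$ has constraints
$$(F_2+F'_2)\circ(1+\beta+1)\qquad\text{and}\qquad F_0+F'_0 .$$
With the pointwise symmetry, this makes $\mathcal P(B,C)$ a permutative category $[B,C]$. Indeed, by naturality of $\beta$ and the axioms for the summands, each required equation reduces to an instance of Mac Lane's theorem.

Precomposition with a map is visibly a strict map between internal homs. Postcomposition with a map $G$ is a map, with constraints $G_2$ and $G_0$ taken pointwise. These constraints are monoidal transformations by naturality of $G_2$ and the equations
$$G_4\circ(1+\beta+1)=G(1+\beta+1)\circ G_4,\qquad G_2\circ(G_0+G_0)=G_0 .$$
Here $G_4=G_2\circ(G_2+G_2)$, and both equations follow from the axioms for $G$. Whiskering acts pointwise on 2-cells, and composition is respected pointwise. Thus $[-,-]\colon\mathcal P^{\rm op}\times\mathcal P\to\mathcal P$ is a 2-functor.

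### The definition

Let $\Gamma=(A_i)_{i\in I}$ be a family of permutative categories, indexed by a finite unordered set of *variables*. A *multilinear map* $H\colon\Gamma\to C$ is a functor $\prod_i A_i\to C$ equipped, for each variable $i$, with isomorphisms
$$\delta^i\colon H(\dots x\dots)+H(\dots x'\dots)\to H(\dots x+x'\dots),\qquad \zeta^i\colon 0\to H(\dots 0\dots).$$
These must be natural in all arguments and satisfy two conditions, in which the unmentioned variables are held fixed.

* **(M1)** $(H,\delta^i,\zeta^i)$ is a map in the variable $i$.
* **(M2)** For $j\ne i$, both $\delta^i$ and $\zeta^i$ are monoidal transformations in the variable $j$.

Displaying only the variables $i$ and $j$, condition (M2) consists of the following equations:
$$\begin{aligned}
\delta^i\circ(\delta^j+\delta^j)\circ(1+\beta+1)&=\delta^j\circ(\delta^i+\delta^i)&&\text{into }H(x+x',y+y'),\\
\delta^i\circ(\zeta^j+\zeta^j)&=\zeta^j&&\text{into }H(x+x',0),\\
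\zeta^i&=\delta^j\circ(\zeta^i+\zeta^i)&&\text{into }H(0,y+y'),\\
\zeta^i&=\zeta^j&&\text{into }H(0,0).
\end{aligned}$$
The first has source $H(x,y)+H(x',y)+H(x,y')+H(x',y')$. Since $\beta^2=1$, this list is symmetric in $i$ and $j$.

We say that $H$ is *strict in $i$* if $\delta^i$ and $\zeta^i$ are identities. A *transformation* of multilinear maps is a natural transformation that is monoidal in each variable. We obtain a category $\mathcal M(\Gamma;C)$. In particular, $\mathcal M(\varnothing;C)=C$ and $\mathcal M(A;C)=\mathcal P(A,C)$.

**Lemma 1 (currying).** *There is an isomorphism $\mathcal M(\Gamma,B;C)\cong\mathcal M(\Gamma;[B,C])$, written $H\mapsto\widehat H$. It preserves and reflects strictness in each variable of $\Gamma$.*

*Proof.* Let $j$ be the variable of $B$. A functor $\prod_i A_i\to[B,C]$ is a functor $\prod_i A_i\times B\to C$ with natural constraints $\delta^j,\zeta^j$ satisfying (M1).

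For $i\ne j$, the constraints $\delta^i,\zeta^i$ are morphisms of $[B,C]$ exactly when (M2) holds for $(i,j)$, or equivalently for $(j,i)$. The remaining axioms are equations between morphisms of $[B,C]$, so they can be read pointwise. The same description applies to transformations.

Finally, a morphism of $[B,C]$ with identity components is an identity, since naturality and monoidality force its source and target to agree. ∎

Given $H\colon(B_1,\dots,B_k)\to C$ and $K_m\colon\Gamma_m\to B_m$ on disjoint sets of variables, form the functor $H(K_1,\dots,K_k)$. In any one variable it is a composite of two maps. Give it the constraints of that composite.

**Lemma 2 (substitution).** *The result is multilinear. Substitution is associative, unital and functorial in transformations. Currying commutes with substitution into the variables of $\Gamma$, and $\mathcal M(A,B;C)\cong\mathcal P(A,[B,C])$ is 2-natural in $A,B,C$.*

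*Proof.* Naturality of the constraints and (M1) are immediate. For (M2), fix all but two variables. The result has the form $H(Fx,Gy)$ or $G(H(x,y))$, where $H$ is bilinear and $F,G$ are maps. With their constraints, these are the uncurried forms of the maps
$$[G,1]\circ\widehat H\circ F\qquad\text{and}\qquad[1,G]\circ\widehat H .$$
So they are bilinear by Lemma 1.

Whiskering a transformation by multilinear maps gives, in each variable, a whiskered monoidal transformation. Here we use that a morphism in one argument of $H$ induces a monoidal transformation in every other argument, by naturality of the constraints. This proves functoriality.

Associativity and unitality can be checked one variable at a time, where they are the corresponding laws of $\mathcal P$. Currying commutes with substitution because the structure of $[B,C]$ is pointwise. The two displayed formulas, which apply equally to 2-cells, give the last assertion. ∎

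From now on, an equation between expressions in variables is an equation of multilinear maps, *including their constraints*, or of transformations between them.

## 2. Universal multilinear maps

**Lemma 3.** *For each $\Gamma$ there is a multilinear map $u\colon\Gamma\to T$ such that, for all $\Delta$ and $C$, the restriction functor*
$$\mathcal M(T,\Delta;C)\longrightarrow\mathcal M(\Gamma,\Delta;C),\qquad H\mapsto H(u,-),$$
*has the following properties.*

* **(U1)** *Every object of the target is the restriction of a unique $H$ that is strict in $T$.*
* **(U2)** *The functor is fully faithful.*

*Proof.* By currying the variables of $\Delta$, we may assume that $\Delta$ is empty.

*Proof of (U1).* Define $T$ by generators and relations. Its objects form the free monoid on symbols $u(x)$, for objects $x$ of $\prod_i A_i$. Its morphisms are represented by well-formed expressions built using $\circ$ and $+$ from:

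* identities and symbols $\beta_{t,t'}$;
* symbols $u(f)$, for morphisms $f$ of $\prod_i A_i$;
* symbols for the components of $\delta^i$, $\zeta^i$ and their inverses.

Take the quotient by the smallest congruence imposing the equations which say that $T$ is permutative and $u$ is multilinear. A multilinear map $\Gamma\to C$ is precisely an interpretation of the symbols $u,\delta^i,\zeta^i$ in $C$ that satisfies these equations. It therefore extends to a unique strict map $T\to C$.

*Proof of (U2).* Let $F,G\colon T\to C$ be arbitrary maps. Every object of $T$ is a sum of objects $u(x)$. Hence a monoidal transformation $F\Rightarrow G$ is determined by its restriction, and the functor is faithful.

For fullness, let $E$ be the category of pairs $(t,\varphi)$ with $t\in T$ and $\varphi\colon Ft\to Gt$. A morphism $(t,\varphi)\to(t',\varphi')$ is a morphism $k\colon t\to t'$ such that $Gk\circ\varphi=\varphi'\circ Fk$. Put
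$$(t,\varphi)+(t',\varphi')=\bigl(t+t',\;G_2\circ(\varphi+\varphi')\circ F_2^{-1}\bigr),\qquad 0=(0,\;G_0\circ F_0^{-1}).$$
Naturality of $F_2$ and $G_2$ shows that sums of morphisms of $E$ lie in $E$. The associativity and unit axioms for $F$ and $G$ make this sum strictly associative and unital. Their symmetry axioms show that $\beta$ lies in $E$. So $E$ is permutative, and the projection $p\colon E\to T$ is strict, faithful and reflects isomorphisms.

For any multilinear map $K$ into $T$, *transformations $FK\Rightarrow GK$ are the same as multilinear lifts of $K$ through $p$.* Indeed:

* lifting the objects $K(x)$ means choosing components;
* the morphisms $K(f)$ lift exactly when these components are natural;
* the constraints $\delta^i,\zeta^i$ lift exactly when the components are monoidal in $i$.

The axioms for a lift are automatic, because $p$ is strict and faithful.

A transformation $\varphi\colon Fu\Rightarrow Gu$ thus gives a lift $\tilde u$ of $u$. By (U1), we have $\tilde u=su$ for a strict map $s\colon T\to E$. Since $ps$ is strict and $psu=u$, uniqueness gives $ps=1_T$. So $s$ is a lift of $1_T$, that is, a transformation $F\Rightarrow G$. Its restriction is $\varphi$, because $su=\tilde u$. ∎

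For $\Gamma=\varnothing$, write $S$ for $T$ and $e\in S$ for $u$. This is the free permutative category on one object. For $\Gamma=(A,B)$, write $A\otimes B$ for $T$ and $x\cdot y$ for $u(x,y)$.

For maps $F,G$ and 2-cells $\theta,\psi$, Lemma 3 gives a unique strict map $F\otimes G$ and a unique 2-cell $\theta\otimes\psi$ satisfying
$$(F\otimes G)(x\cdot y)=Fx\cdot Gy,\qquad(\theta\otimes\psi)_{x\cdot y}=\theta_x\cdot\psi_y. \tag{2.1}$$
By uniqueness, $\otimes$ is a 2-functor.

**Proof of part (1) of the Theorem.** The composite
$$\Phi\colon\mathcal P(A\otimes B,C)\longrightarrow\mathcal M(A,B;C)\cong\mathcal P(A,[B,C])$$
is surjective on objects by (U1) and fully faithful by (U2). It is 2-natural by (2.1) and Lemma 2.

It also preserves the pointwise structure strictly. In each variable, both $\Phi(F+F')$ and $\Phi F+\Phi F'$ have constraints $(\delta+\delta')\circ(1+\beta+1)$ and $\zeta+\zeta'$, formed from those of $Fu$ and $F'u$. Units, symmetries and sums of morphisms agree pointwise. ∎

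Strict extension gives a section of $\Phi$. Being an inverse equivalence, it is symmetric monoidal and pseudonatural. By uniqueness in Lemma 3, it is 2-natural in $A$ and $B$, and for strict maps in $C$.

## 3. Canonical cells

A *word* on a finite set $I$ is an expression built using $\otimes$ from the symbol $S$ and the variables in $I$, with each variable used exactly once. A word $V$ defines a 2-functor $V\colon\mathcal P^I\to\mathcal P$.

For each family $A=(A_i)_{i\in I}$, replacing $\otimes$ by $\cdot$ and $S$ by $e$ gives a multilinear map $u_V\colon A\to V(A)$. For example, the word $(x\otimes S)\otimes y$ gives $(x\cdot e)\cdot y$.

For families of maps $F$ and of 2-cells $\theta$, induction using (2.1) gives
$$V(F)\,u_V=u_V(F),\qquad V(\theta)\,u_V=u_V(\theta). \tag{3.1}$$
If words $X_1,\dots,X_k$ on disjoint sets are substituted for the variables of $V$, then
$$u_{V(X_1,\dots,X_k)}=u_V(u_{X_1},\dots,u_{X_k}). \tag{3.2}$$

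**Lemma 4.** *Restriction along $u_V$ is a fully faithful functor $\mathcal P(V(A),C)\to\mathcal M(A;C)$.*

*Proof.* It is a composite of functors of type (U2), one for each occurrence of $\otimes$ or $S$ in $V$, working from the outside in. ∎

Let $V$ and $W$ be words on the same set. The following notions are always taken relative to specified words.

* A map $f\colon V(A)\to W(A)$ is *canonical* if $fu_V=u_W$.
* A 2-cell $\alpha$ between canonical maps is *canonical* if $\alpha u_V$ is the identity.
* A pseudonatural transformation $f\colon V\Rightarrow W$ is *canonical* if its components $f_A$ are canonical and its naturality cells $f_F$ restrict to identities along $u_V$.

**Lemma 5.** *Each of these three classes contains the identities and is closed under composition and $\otimes$. Canonical transformations are also closed under substitution of words for variables. Between two canonical maps $V(A)\to W(A)$ there is exactly one canonical 2-cell, and it is invertible.*

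*Proof.* For canonical maps $f\colon V(A)\to W(A)$ and $g\colon W(A)\to Z(A)$, we have $gfu_V=gu_W=u_Z$. For a tensor product of canonical maps, (2.1) gives
$$(f\otimes f')(u_V\cdot u_{V'})=fu_V\cdot f'u_{V'}=u_W\cdot u_{W'} .$$
The same calculations apply to horizontal composites and tensor products of 2-cells, including naturality cells. Restriction also preserves vertical composites. Closure under substitution follows from (3.2).

The last assertion is Lemma 4 applied to the identity of $u_W$. ∎

**Lemma 6.**

(a) *Every family of canonical maps $f_A\colon V(A)\to W(A)$, indexed by all $A\in\mathcal P^I$, underlies a unique canonical transformation.*

(b) *If $f,g\colon V\Rightarrow W$ are canonical transformations, then the canonical 2-cells $m_A\colon f_A\Rightarrow g_A$ form an invertible modification.*

*Proof.* (a) Let $F\colon A\to B$ be a 1-cell of $\mathcal P^I$. By (3.1), both $f_BV(F)$ and $W(F)f_A$ restrict to $u_W(F)$. Lemma 4 gives a unique 2-cell
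$$f_F\colon f_BV(F)\Rightarrow W(F)f_A$$
that restricts to the identity, and it is invertible. The pseudonaturality axioms are
$$f_1=1,\qquad f_{GF}=\bigl(W(G)f_F\bigr)\circ\bigl(f_GV(F)\bigr),\qquad \bigl(W(\theta)f_A\bigr)\circ f_F=f_{F'}\circ\bigl(f_BV(\theta)\bigr),$$
where $\theta\colon F\Rightarrow F'$. Restrict them along $u_V$ and use (3.1). In the first two, both sides become identities. In the third, both sides become $u_W(\theta)$. So all three hold by Lemma 4.

(b) Both sides of the modification axiom
$$g_F\circ\bigl(m_BV(F)\bigr)=\bigl(W(F)m_A\bigr)\circ f_F$$
restrict to the identity. Apply Lemma 4 again. ∎

## 4. The symmetric monoidal structure

### The structure maps

Call a map $f\colon A\otimes B\to C$ *left strict* if it is strict and $f(x\cdot y)$ is strict in $x$. Define *right strict* symmetrically. There are unique maps with the following properties.

| Map | Equation | Condition |
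|---|---|---|
| $a\colon(A\otimes B)\otimes C\to A\otimes(B\otimes C)$ | $a((x\cdot y)\cdot z)=x\cdot(y\cdot z)$ | left strict |
| $a^\bullet\colon A\otimes(B\otimes C)\to(A\otimes B)\otimes C$ | $a^\bullet(x\cdot(y\cdot z))=(x\cdot y)\cdot z$ | right strict |
| $\ell\colon S\otimes A\to A$ | $\ell(e\cdot x)=x$ | left strict |
| $r\colon A\otimes S\to A$ | $r(x\cdot e)=x$ | right strict |
| $b\colon A\otimes B\to B\otimes A$ | $b(x\cdot y)=y\cdot x$ | strict |

For $b$, apply (U1) once. For the others, apply it twice. For example, $x\cdot(y\cdot z)=H(x\cdot y,z)$ for a unique $H$ that is strict in its first variable. Then $H(t,z)=a(t\cdot z)$ for a unique strict $a$.

Also put $\ell^\bullet(x)=e\cdot x$, $r^\bullet(x)=x\cdot e$ and $b^\bullet_{A,B}=b_{B,A}$.

All these maps are canonical, so Lemma 6(a) makes them canonical transformations. For each $f\in\{a,\ell,r,b\}$, Lemma 6(b) gives invertible modifications $1\Rrightarrow f^\bullet f$ and $ff^\bullet\Rrightarrow1$. The triangle identities hold by uniqueness of canonical 2-cells. Thus each pair $(f,f^\bullet)$ is an adjoint equivalence.

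### The modifications

The remaining data of a symmetric monoidal bicategory are the following seven invertible modifications. In the last column, juxtaposition denotes $\otimes$.

| Name | Modification | Words |
|---|---|---|
| pentagonator | $\pi\colon(1\otimes a)\,a\,(a\otimes1)\Rrightarrow aa$ | $((xy)z)w\to x(y(zw))$ |
| middle 2-unitor | $\mu\colon(1\otimes\ell)\,a\,(r^\bullet\otimes1)\Rrightarrow1$ | $xy\to xy$ |
| left 2-unitor | $\lambda\colon\ell\otimes1\Rrightarrow\ell a$ | $(Sx)y\to xy$ |
| right 2-unitor | $\rho\colon1\otimes r^\bullet\Rrightarrow ar^\bullet$ | $xy\to x(yS)$ |
| left hexagonator | $R\colon(1\otimes b)\,a\,(b\otimes1)\Rrightarrow aba$ | $(xy)z\to y(zx)$ |
| right hexagonator | $R'\colon(b\otimes1)\,a^\bullet(1\otimes b)\Rrightarrow a^\bullet ba^\bullet$ | $x(yz)\to(zx)y$ |
| syllepsis | $\nu\colon bb\Rrightarrow1$ | $xy\to xy$ |

Each source and target is a canonical transformation by Lemma 5. Lemma 6(b) therefore supplies all seven.

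### The axioms

There are ten axioms [JY, §12.1]: the 4-cocycle condition, two normalization axioms, three crossing axioms, the Yang–Baxter axiom, two syllepsis axioms and the symmetry axiom.

We need only their common form. Each equates two pastings with the same boundary, in a diagram whose vertices are words on one fixed set of variables. The edges are built by composition and $\otimes$ from identities and components, at words, of the eight structure transformations. They are canonical by Lemma 5.

Since $\mathcal P$ is a 2-category and $\otimes$ is a 2-functor, their constraint cells are identities. The faces are therefore built by inversion, composition and $\otimes$ from identities and the following two kinds of cell. This includes the mates occurring in the axioms, which are pastings with units and counits.

(i) *Components, at words $X_1,\dots,X_k$, of the seven modifications or of the units and counits.* Such a component restricts to an identity along $u_V$, where $V$ is the source word of the modification. By (3.2), it also restricts to an identity along $u_{V(X_1,\dots,X_k)}$. So it is canonical.

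(ii) *Naturality cells $f_{(h_1,\dots,h_k)}$ of a structure transformation $f\colon V\Rightarrow W$, at canonical maps $h_i\colon X_i(A)\to Y_i(A)$.* The source and target of this cell are canonical by Lemma 5. The cell restricts to an identity along $u_V$ by construction. So it too is canonical, by (3.2).

By Lemma 5, the two sides of each axiom are canonical 2-cells between the same canonical maps. Hence they are equal.

Together with §2, this proves that $\mathcal P$ is a closed symmetric monoidal 2-category.

## 5. Strictness

It remains to prove parts (2) and (3). The components of $a,\ell,r,b$ are strict by definition. For the other claims, it suffices to show that the source and target maps of each cell in question are equal. The cell then restricts to an identity, so it is an identity by Lemma 4.

For a fixed object $z$, let $j_z$ be the map $y\mapsto y\cdot z$. Thus $f$ is left strict exactly when $f$ and every $fj_z$ are strict. We have
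$$(F\otimes G)\,j_z=j_{Gz}\,F,\qquad a\,j_z=1\otimes j_z. \tag{5.1}$$
The first equation is (2.1) with one variable fixed. In the second, both sides are strict and restrict to $x\cdot(y\cdot z)$, so they agree by (U1).

The first equation gives the following closure property.

> **(∗)** If $f$ is left strict, then so are $gf$ and $f\,(F\otimes G)$, whenever $g$ and $F$ are strict. The map $G$ is arbitrary.

Applying (U1) once, twice or three times shows that the following maps are determined by their restrictions along $u_V$:

* **(D1)** a strict map out of $A\otimes B$;
* **(D2)** a left strict map out of $(A\otimes B)\otimes C$;
* **(D3)** a left strict map $f$ out of $((A\otimes B)\otimes C)\otimes D$ for which every $fj_w$ is left strict.

In each case below, the two maps being compared have equal restrictions, by §3.

**Naturality of $b$, and the cells $\mu$ and $\nu$.** Both maps are strict maps out of $A\otimes B$, because every $F\otimes G$ is strict. Apply (D1).

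**The cell $\rho$.** Since $r^\bullet=j_e$, the required equality is the second equation of (5.1).

**Naturality of $a$.** The maps $a\,((F\otimes G)\otimes H)$ and $(F\otimes(G\otimes H))\,a$ are left strict by (∗). Apply (D2).

**The hexagonators.** The maps $(1\otimes b)\,a\,(b\otimes1)$ and $aba$ are left strict by (∗). Apply (D2) to obtain $R=1$. Exchanging left and right throughout gives $R'=1$.

**The pentagonator.** Both maps are left strict by (∗). Their composites with $j_w$ are, by (5.1),
$$(1\otimes a)\,a\,(a\otimes1)\,j_w=(1\otimes aj_w)\,a,\qquad a\,a\,j_w=a\,(1\otimes j_w).$$
These are again left strict by (∗). Apply (D3).

This completes the proof of the Theorem. ∎

**Remark.** The structure obtained is that of [GJO], although the proof does not use this fact. Their tensor product and unit satisfy (U1), and their structure maps satisfy the characterizations in §4. Their structure 2-cells have identity components at the objects in the image of $u_V$, so they agree with ours by Lemma 4.

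## References

[B] J. Bourke, *Skew structures in 2-category theory and homotopy theory*, J. Homotopy Relat. Struct. 12 (2017), 31–81.

[BKP] R. Blackwell, G. M. Kelly and A. J. Power, *Two-dimensional monad theory*, J. Pure Appl. Algebra 59 (1989), 1–41.

[BL] J. Bourke and S. Lack, *Braided skew monoidal categories*, arXiv:1712.08276.

[CKWW] A. Carboni, G. M. Kelly, R. F. C. Walters and R. J. Wood, *Cartesian bicategories II*, Theory Appl. Categ. 19 (2008), 93–124.

[EM] A. D. Elmendorf and M. A. Mandell, *Rings, modules, and algebras in infinite loop space theory*, Adv. Math. 205 (2006), 163–228.

[GGN] D. Gepner, M. Groth and T. Nikolaus, *Universality of multiplicative infinite loop space machines*, Algebr. Geom. Topol. 15 (2015), 3107–3153.

[GJO] N. Gurski, N. Johnson and A. M. Osorno, *The symmetric monoidal 2-category of permutative categories*, Higher Structures 8 (2024), 244–320; arXiv:2211.04464.

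[H] C. Hermida, *Representable multicategories*, Adv. Math. 151 (2000), 164–225.

[HP] M. Hyland and J. Power, *Pseudo-commutative monads and pseudo-closed 2-categories*, J. Pure Appl. Algebra 175 (2002), 141–185.

[JY] N. Johnson and D. Yau, *2-Dimensional Categories*, Oxford University Press, 2021.

[M] S. Mac Lane, *Categories for the Working Mathematician*, 2nd ed., Springer, 1998.

[Sa] P. Saville, *Cartesian closed bicategories: type theory and coherence*, arXiv:2007.00624.

[Sc] V. Schmitt, *Tensor product for symmetric monoidal categories*, arXiv:0711.0324.

[Sh] M. Shulman, *Constructing symmetric monoidal bicategories*, arXiv:1004.0993.

[St] R. Stenzel, *The higher algebra and geometry of monoidal bicategories*, arXiv:2602.14424.

[W] M. Weber, *Free products of higher operad algebras*, arXiv:0909.4722.
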